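# Survival laws for interacting active particles escaping a disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vicsek particles leaving a disc through a window have been reported to survive sub-exponentially, with an escape rate fitted to a power of the surviving fraction. We derive the survival law from the microscopic rules. For every nonzero noise and every particle number, we prove that the decay is at least exponential, and that its asymptotic rate cannot exceed that of a free particle. In the many-particle limit at fixed neighbour number the two rates are equal, even in the flocking regime. For a narrow window, the escape process converges to a finite Markov chain whose rates are wall-collision frequencies of the closed disc. For a large disc with a narrow window and sufficiently strong noise, we obtain the whole survival curve without fitting parameters. It shows an Allee effect whose apparent exponent vanishes as the disc empties.

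---

Self-propelled units with simple local interactions can form flocks, vortices and dense clusters [1]. In cells, pores and microfluidic chambers these structures meet walls and openings, and collective motion then affects how long the particles stay enclosed [2]. Predicting this time is difficult, because the steady state of interacting active particles is generally unknown even in a sealed container.

For independent particles the narrow escape problem is well understood. Brownian survival is exponential [3], while integrable billiards have algebraic tails [4]. Olsen, Angheluta and Flekkøy [5] simulated aligning particles in a disc and found that the decay slows down with time. They postulated an Allee-type rate $\lambda=\lambda_0S^\zeta$, which gives the survival probability

$$S(t)=(1+\lambda_0\zeta t)^{-1/\zeta},\tag{1}$$

with fitted $\lambda_0$ and $\zeta$. Collective escape from a trap has since been studied [6]. Recent experiments and simulations on zoospores show a crossover from collective to exponential emptying [7].

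On the analytical side, Agranov and Meerson [8] computed the probability that no particle leaves an interacting diffusive gas. Chen [9] bounded hitting times in Vicsek models without walls by constructing controls. Ihle [10] obtained a kinetic equation for the Vicsek model by assuming molecular chaos. Continuous-time variants have rigorous mean-field limits [11] and a formal nonlinear diffusion limit [12]. To our knowledge, the survival law of the confined Vicsek model has not been derived.

In this Letter we give four results, Eqs. (7), (11), (17) and (25). The first three hold at every noise strength. They exclude Eq. (1) as an asymptotic law and identify the rates that govern the escape. The fourth replaces Eq. (1) by an explicit law in a range of the disordered phase.

We take a disc $\Omega$ of radius $R\ge2$, in units of the step length, with a window covering a fraction $0<\varepsilon<1$ of its boundary. Initially $N$ particles have independent uniform positions $x_i$ and directions $\varphi_i$. With $n(t)$ particles left at time $t$, the survival probability and its late-time rate are

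$$S_N(t)=\frac{\mathbb E\,n(t)}{N},\qquad \Gamma_N=\liminf_{t\to\infty}\frac{-\ln S_N(t)}{t}.\tag{2}$$

In each step a particle flies a unit distance, reflects specularly at the wall, and is removed if it meets the window. It arrives with heading $\theta_i$ and takes the new direction $\varphi_i=a_i+\xi_i$. The noises $\xi_i$ are independent and uniform on $(-\eta\pi,\eta\pi)$, with $0<\eta<1$. Their density $w$ relative to $d\xi/2\pi$ satisfies $w\le1/\eta$. The Vicsek rule [13] is

$$a_i=\arg\sum_{|x_k-x_i|\le r}e^{i\theta_k},\tag{3}$$

with $a_i=\theta_i$ if the sum vanishes.

The first two results hold for any *steering rule*. By this we mean any measurable $a_i$ that commutes with translations, rotations and relabelling, and leaves the heading unchanged when only one particle remains. This includes cohesion, and volume exclusion that turns close particles away from each other. It does not include a separate noise-free displacement of overlapping particles, as in the simulations of Ref. [5].

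*Non-interacting case:* We first need a smoothing property of the flights. Let $K(x,\cdot)$ be the law of the endpoint of a flight from $x$ in the closed disc, with a uniform initial direction. We claim that

$$\sup_xK^2(x,A)\to0\quad\text{as the area of }A\text{ tends to }0.\tag{4}$$

Let $\hat e(\varphi)$ be the unit direction, and set

$$p=x\cdot\hat e,\quad L=x\times\hat e,\quad \sigma=R^2-|x|^2,\quad b=\sqrt{\sigma+p^2}.$$

Each chord has length $2b$. A flight with $k$ reflections ends at

$$x'=p'\hat e(\theta)-L\hat e^\perp(\theta),\quad p'=p+1-2kb,\quad \theta=\varphi+2k\arccos\frac LR.\tag{5}$$

Since $\partial_\varphi L=p$ and $\partial_\varphi p=-L$, differentiation gives

$$\partial_\varphi x'=Y\hat e^\perp(\theta),\qquad bY=b(1+4k^2p)-2k(b^2+p^2+p).\tag{6}$$

For $k=0$ we have $Y=1$. For $k\ge1$, a zero of $Y$ requires

$$(\sigma+p^2)(1+4k^2p)^2=4k^2(\sigma+2p^2+p)^2.$$

This is never an identity in $p$. For $\sigma>0$ the left side is not the square of a polynomial, and for $\sigma=0$ the coefficients of $p^2$ differ. Hence $Y\ne0$ for almost every $\varphi$, and $K(x,\cdot)$ has no atoms.

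A flight of fixed length preserves the component of an infinitesimal displacement along the motion. The endpoint of two flights therefore has Jacobian $|Y_1Y_2\sin(\varphi_2-\theta_1)|$ with respect to $(\varphi_1,\varphi_2)$. Near almost every pair of directions, this map is a local diffeomorphism depending smoothly on $x$. Thus $K^2(x,\cdot)$ has a density that is continuous in $x$ in the $L^1$ norm. Compactness of the disc gives Eq. (4).

*Interacting case:* For every steering rule and all $N$, $\eta$ and $\varepsilon$,

$$\boxed{\,0<\Gamma_N\le\Gamma_{N-1}\le\dots\le\Gamma_1.\,}\tag{7}$$

Power-law and stretched-exponential tails are therefore impossible. Positivity is not automatic for bounded noise, since a rule pointing every particle at the centre would trap it forever at small $\eta$. The proof uses symmetry to show that a flock cannot trap itself in this way.

Let $P$ be the transition kernel of the state $z=(x_i,\varphi_i)_{i\le n}$ in the closed disc. Because $w\le1/\eta$, the law after three steps is at most $\eta^{-3n}$ times that of independent particles with uniform new directions. Equation (4) then gives

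$$\sup_zP^3(z,A)\to0\quad\text{as the volume of }A\text{ tends to }0.\tag{8}$$

This implies Doeblin's condition. A chain satisfying it has finitely many ergodic stationary laws $\pi_\alpha$, and

$$\frac1m\sum_{t=1}^mP^t(z,\cdot)\to\sum_\alpha h_\alpha(z)\pi_\alpha\tag{9}$$

in total variation, uniformly in $z$ [14]. We call the $\pi_\alpha$ *phases*, and $h_\alpha(z)$ is the probability of ending in phase $\alpha$.

By Eq. (8) each phase has a density, so a small rotation changes it only slightly in $L^1$. The rotated law is also ergodic, and distinct ergodic laws are mutually singular. Hence every $\pi_\alpha$, and with it every $h_\alpha$, is rotation invariant.

Suppose that a phase never touches the wall. It is then an ergodic law for the dynamics in the whole plane, and the same argument makes it translation invariant. No probability law on the plane has this property. Every phase therefore touches the wall and, by rotation invariance, every arc of it.

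Let $B$ be the set of states whose next flight meets the window. We have shown that $p_*=\min_\alpha\pi_\alpha(B)>0$. By Eq. (9), there is an $m$ such that $B$ is visited within $m$ steps with probability at least $p_*/2$, from any state. The open and closed systems agree until this visit. Each of the at most $N$ waiting times between escapes thus has a uniform geometric tail bound, and $\Gamma_N>0$.

Finally, particle $N$ leaves in its first flight, before it interacts, with some probability $q>0$. Hence $S_N(t)\ge qS_{N-1}(t)$, which completes the proof of Eq. (7).

*Narrow-window case:* We now let $\varepsilon\to0$ with all else fixed. Collect the phases of all particle numbers $0\le n\le N$, and let phase $\alpha$ contain $n_\alpha$ particles. Let $\nu_i$ count the reflections of particle $i$ in its next flight, and let $z^{(i)}$ be the state with that particle deleted. Define

$$\kappa_\alpha=\mathbb E_{\pi_\alpha}\sum_i\nu_i,\qquad Q_{\alpha\beta}=\mathbb E_{\pi_\alpha}\sum_i\nu_i\,h_\beta(z^{(i)})\tag{10}$$

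for $n_\beta=n_\alpha-1$. Set $Q_{\alpha\alpha}=-\kappa_\alpha$ and all other entries to zero. If $p_\alpha$ is the mean of $h_\alpha$ in the initial state, then

$$\boxed{\,\lim_{\varepsilon\to0}S_N(\lfloor\tau/\varepsilon\rfloor)=\frac1N\sum_{\alpha,\beta}p_\alpha\,(e^{\tau Q})_{\alpha\beta}\,n_\beta.\,}\tag{11}$$

Whenever there is one phase for each $n$, the limit is a pure death process with rate $\lambda[n]=\varepsilon\kappa_n/n$ per particle. This derives the population-dependent rate assumed in Ref. [5]. The escape-time density $H=-dS/d\tau$ then satisfies

$$\int_0^\infty e^{-s\tau}H(\tau)\,d\tau=\frac1N\sum_{k=1}^N\prod_{n=k}^N\frac{\kappa_n}{\kappa_n+s}.\tag{12}$$

To prove Eq. (11), we first check that grazing flights leave $\kappa_\alpha$ finite. From $\nu\le1+1/(2b)$ we get $\mathbb E[\nu\,|\,x]\le C(1+|\ln\sigma|)$. It therefore suffices to show that any flight ends with $\sigma'\le\delta$ with probability $O(\delta^{1/9})$. For small $\delta$ this event requires $|x|\ge1/2$.

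Since $\sigma'=(b-p')(b+p')$, there are two possibilities. Either $b<\delta^{1/9}$, which has probability $O(\delta^{1/9})$, or

$$|(p+1)^2-j^2b^2|\le C\delta^{8/9}$$

for one of $O(\delta^{-1/9})$ integers $j$. The expression inside the modulus is a trigonometric polynomial of degree two in $\varphi$, with first harmonic of amplitude $2|x|$. Such a polynomial has modulus below $\gamma$ only on a set of measure $O(\gamma^{1/4})$ [15]. Summing over $j$ gives the bound.

Next, the $k$th impact of a flight lies at polar angle

$$\varphi+(k-1)\pi-(2k-1)\arcsin(L/R).$$

Its derivative $1-(2k-1)p/b$ has only isolated zeros when $\sigma>0$. A unit flight is also too short to hit one point twice. All impact points are therefore almost surely distinct.

The rest is a rare-event argument in the spirit of Ref. [16]. Fix $s>0$ and put

$$v(z)=(1-e^{-s\varepsilon})\sum_{t\ge0}e^{-s\varepsilon t}\,\mathbb E_z\,n(t),\qquad v_\alpha=\pi_\alpha(v).$$

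Then $v=(1-e^{-s\varepsilon})n+e^{-s\varepsilon}P_\varepsilon v$, where the open kernel $P_\varepsilon$ equals $P$ outside $B$. In particular $|v-Pv|\le N(s\varepsilon+1_B)$.

The volume of $B$ tends to zero, so Eq. (8) gives $P^tv-P^3v\to0$ uniformly for each fixed $t\ge3$. Averaging over $t$ with Eq. (9) yields, uniformly in $z$,

$$P^3v=\sum_\alpha h_\alpha v_\alpha+o(1).\tag{13}$$

Integrating the equation for $v$ against $\pi_\alpha$ gives

$$(e^{s\varepsilon}-1)(v_\alpha-n_\alpha)=\pi_\alpha\big[1_B(P_\varepsilon v-Pv)\big].\tag{14}$$

By rotation invariance we may average the right side over the position of the window. Each impact is then covered with probability $\varepsilon$. The probability that the window also covers a second impact, in this step or the next two, is $o(\varepsilon)$. This follows by dominated convergence, since impacts are distinct and $\kappa_\alpha<\infty$. It holds whether or not the first particle is deleted.

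When only particle $i$ exits, $P_\varepsilon v(z)=Pv(z^{(i)})$. Up to $o(\varepsilon)$ we may thus replace $P$ by $P^3$ in both terms of Eq. (14) and use Eq. (13). The result is

$$s(v_\alpha-n_\alpha)=\sum_\beta Q_{\alpha\beta}v_\beta+o(1).$$

The laws at times $0,1,2$ have bounded densities, so the initial mean of $v$ is $\sum_\alpha p_\alpha v_\alpha+o(1)$. The Laplace transforms in Eq. (11) therefore converge. Since $S_N$ is monotone and the limit is continuous, Eq. (11) follows.

For one particle the uniform law is stationary. It is the only phase, because noise reduces the $L^2$ norm of any function that depends on direction, and only constant functions of position are unchanged by flights. The mean chord is $\pi R/2$, so $\kappa_1=2/\pi R$.

If interactions only enhance the collision rate, so that $\kappa_\alpha\ge n_\alpha\kappa_1$, Eq. (11) gives $S\le e^{-\kappa_1\tau}$. In this limit an Allee effect alone cannot produce the crossing of interacting and free survival curves reported in Ref. [5].

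*Many-particle case:* Equation (7) leaves open whether a power law emerges for infinitely many particles. We take the rule (3) and let $N\to\infty$ at fixed $R$, $\varepsilon$ and mean neighbour number $M_0=Nr^2/R^2$.

Let $f_t(x,\theta)$ and $F_t(x,\varphi)$ be the densities before and after alignment. We normalize them so that the angular average $M_t=\langle f_t\rangle$ is the local mean number of neighbours. They are defined by

$$F_0=M_0,\qquad f_{t+1}=\mathcal TF_t,\qquad F_t=\mathcal Cf_t,\tag{15}$$

where $\mathcal T$ is the flight with absorption and

$$\mathcal Cf=e^{-M}\sum_{k\ge1}\frac{w*A_k[f]}{(k-1)!},\qquad A_k[f](a)=\mathbb E\Big[\prod_{j=1}^kf(\theta_j)\,\Big|\,\arg Z_k=a\Big].\tag{16}$$

Here $Z_k=\sum_{j\le k}e^{i\theta_j}$, with independent uniform angles. This is the local form of Ihle's equation [10]. Put $S_\infty(t)=\int M_t\,dx/(\pi R^2M_0)$. For all $\eta$ and $M_0$, without assuming molecular chaos, we prove

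$$\boxed{\,\lim_{N\to\infty}S_N(t)=S_\infty(t),\qquad\Gamma_\infty=\Gamma_1.\,}\tag{17}$$

The first statement uses a tree expansion of the type introduced by Lanford [17]. As reference law $\mathbb E_0$, take independent closed-disc walks with uniform directions. Let escaped particles continue as such walks, unseen by the others.

The paths of $m$ particles, up to the alignment at time $t$, then have a density $\ell^m_t\le\eta^{-mt}$. Let $\ell_t$ be the path density of one particle that at each time $s$ aligns with a Poisson set of headings of intensity $f_s(x,\theta)\,d\theta/2\pi$. Its one-time marginals, multiplied by $M_0$, solve Eq. (15).

Take any forest on the $m$ labels with $g$ edges, and give each edge $ij$ a time $s>t$. Let $E$ be the event that $|x_i(s)-x_j(s)|\le r$ for all edges. We show by induction on $t$ that

$$N^g\,\mathbb E_0\big[1_E\,|\ell^m_t-\ell_t^{\otimes m}|\big]\to0.\tag{18}$$

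At $t=0$ both densities equal one. Integrating out leaves shows that the weight $N^g1_E$ has one-path marginal densities at most $M_0^g$.

Let $\Psi(I)$ be the product of the factors $w(\varphi_i-a_i)$ at time $t$ over the surviving tagged particles, when $I$ is their set of untagged neighbours. Inclusion–exclusion gives $\Psi(I)=\sum_{J\subset I}\Delta\Psi(J)$, with $|\Delta\Psi(J)|\le2^{|J|}\eta^{-m}$. Hence

$$\ell_t^m=\sum_k\binom{N-m}{k}\mathbb E_0\big[\ell_{t-1}^{m+k}\,\Delta\Psi(J)\,1_{J\subset I}\,\big|\,\text{tagged paths}\big],\tag{19}$$

where $J=\{m+1,\dots,m+k\}$.

The $k$th term is at most $\eta^{-mt}(2mM_0\eta^{-t})^k/k!$, so limits can be taken term by term. Each extra particle attaches to the forest by an edge with time $t$. The induction hypothesis therefore replaces $\ell^{m+k}_{t-1}$ by a product. The series then sums to $\ell_{t-1}^{\otimes m}$ times the average of $\Psi$ over a Poisson set of intensity $f_t\,dx\,d\theta/(2\pi^2r^2)$.

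Under the reference law, condition on all positions from time $t+1$ onward, which determine $E$. By reversibility, the positions at time $t$ are independent with laws $K(x_i(t+1),\cdot)$. These laws have no atoms and depend weakly continuously on the starting point. By compactness, the $m$ interaction discs are disjoint with probability tending uniformly to one, so the Poisson average factorizes.

Finally, the average of $f_t$ over a disc of radius $r$ tends to $f_t$ in $L^1$. This proves Eq. (18), and the case $m=1$ gives $S_N\to S_\infty$.

For the rate, let $\hat M_t=\operatorname{ess\,sup}M_t$. Since $F_t\le M_t/\eta$ and $K$ is symmetric, $M_{t+2}\le\eta^{-2}K^2M_t$. By Eq. (4), for every $\delta>0$,

$$\hat M_{t+2}\le\delta\hat M_t+C_\delta S_\infty(t).\tag{20}$$

In particular $\hat M_t$ is bounded. A particle has no neighbours with probability at least $e^{-\hat M_t}$, so it moves freely for any fixed number of steps with probability bounded below. The uniform escape estimate for $N=1$ then gives $\Gamma_\infty>0$. By Eq. (20), $\hat M_t$ decays at least at the rate $\Gamma_\infty$.

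Separating the term $k=1$ in Eq. (16) gives

$$e^{-\hat M_t}\,w*f_t\le F_t\le w*f_t+\hat M_t^2/\eta.$$

Iterating,

$$e^{-\sum_s\hat M_s}S_1(t)\le S_\infty(t)\le S_1(t)+\frac1{\eta M_0}\sum_{s=1}^t\hat M_s^2\,S_1(t-s).\tag{21}$$

Thus $\Gamma_1\ge\Gamma_\infty\ge\min(\Gamma_1,2\Gamma_\infty)$, which forces $\Gamma_\infty=\Gamma_1$.

*Hydrodynamic case:* In a large disc the approach to the free rate can be computed. Let $c=\sin(\pi\eta)/\pi\eta$ and $W_k=\mathbb E|Z_k|$, so that $W_1=1$ and $W_2=4/\pi$. Define

$$\Lambda(M)=c\,e^{-M}\sum_{k\ge1}\frac{W_kM^{k-1}}{(k-1)!},\qquad D=\frac{1+\Lambda}{4(1-\Lambda)},\qquad G(M)=\int_0^MD(M')\,dM'.\tag{22}$$

The coefficient $\Lambda$ is the one whose value $1$ marks the onset of flocking in Ref. [10].

Let $\omega_k$ be the largest probability that $\arg(1+Z_k)$ lies in an arc of length $2\pi(1-\eta)$. We assume

$$\varrho:=c\,e^{M_0/4}\sqrt{1+M_0}<1,\qquad\sum_{k\ge1}\frac{(k+1)\,\omega_kM_0^k}{k!}\le e^{\eta M_0}-1.\tag{23}$$

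For any $M_0$, both conditions hold when $\eta$ is close enough to one. Since $\omega_1\le2(1-\eta)$, they also hold for any $\eta>4/5$ when $M_0$ is small enough.

Under these conditions, as $R\to\infty$ with $y=x/R$ and $\tau=t/R^2$, the density converges to the solution of

$$\partial_\tau M=\nabla^2G(M),\qquad M(y,0)=M_0,\tag{24}$$

with $M=0$ on the window and zero flux elsewhere.

Let $\mu$ be the lowest eigenvalue of $-\nabla^2$ on the unit disc with these boundary conditions. For small windows $\mu\simeq1/\ln(1/\varepsilon)$ [18]. If we next let $\varepsilon\to0$ at fixed $\mu\tau$, the survival probability obeys $\dot S=-\lambda(S)S$, with

$$\boxed{\,\lambda(S)=\frac{\mu}{R^2}\,\frac{G(M_0S)}{M_0S},\qquad t=\frac{R^2}{\mu}\int_{M_0S}^{M_0}\frac{dM}{G(M)}.\,}\tag{25}$$

We begin the proof with a maximum principle: $f\le M_0$ implies $\mathcal Cf\le M_0$. If $M\le\eta M_0$, this follows from $\mathcal Cf\le M/\eta$.

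Otherwise write $\mathcal Cf(\varphi)=\mathbb E[\,|X|\,w(\varphi-a(X))]$, where $X$ is a Poisson set of headings of intensity $f$ and $a(X)$ is their mean direction. The functional derivative with respect to $f(\theta)$ is the mean change on adding $\theta$ to $X$. Since $w=1/\eta$ outside an arc of length $2\pi(1-\eta)$, this change is at least

$$\frac1\eta\Big[1-e^{-M}-e^{-M}\sum_{k\ge1}\frac{(k+1)\,\omega_kM_0^k}{k!}\Big]\ge0.$$

Raising $f$ to the constant $M_0$ therefore raises $\mathcal Cf$ to $M_0$, which proves the principle.

Next, in the angular $L^2$ norm,

$$\|A_k[f]-M^k\|^2\le\langle f^2\rangle^k-M^{2k}\le k(MM_0)^{k-1}\|f-M\|^2.$$

Convolution with $w$ multiplies each nonconstant Fourier mode by a factor of modulus at most $c$. We sum over $k$, using Jensen's inequality and $\sqrt{MM_0}-M\le M_0/4$, to obtain the first relation below. Expanding the products in $A_k$ gives the second:

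$$\|\mathcal Cf-M\|\le\varrho\|f-M\|,\qquad\mathcal Cf-M=\mathcal L_M(f-M)+O(\|f-M\|^2).\tag{26}$$

Here $\mathcal L_M$ is a convolution, continuous in $M$, of norm at most $\varrho$ on functions of zero mean. It multiplies the first harmonic by $\Lambda(M)$, because $\sum_j\cos(\theta_j-\arg Z_k)=|Z_k|$.

We now follow the compactness method for diffusion limits [19]. Write $f=M+u/R$ and $F=M+U/R$, and let norms include integration over $y$. Flights preserve the $L^2$ norm apart from absorption on the one-particle exit set $B$. Equation (26) therefore gives

$$\frac{1-\varrho^2}{R^2}\sum_t\|u_t\|^2+\sum_t\|1_BF_t\|^2\le\pi M_0^2.\tag{27}$$

Along a subsequence, $M$, $u$ and $U$ thus converge weakly in $L^2$ on bounded intervals of $\tau$.

Extend all fields by zero outside the disc. Away from the reflecting wall, a flight reads

$$R\big[M_{t+1}(y+\hat e/R)-M_t(y)\big]=U_t(y)-u_{t+1}(y+\hat e/R)-R\,1_BF_t(y).\tag{28}$$

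By Eq. (27) the last term is bounded in space-time $L^2$. Its support shrinks to measure zero, so it tends weakly to zero. Hence $\hat e\cdot\nabla M=U-u$ in the limit, also across the window. The limit $M$ therefore has a square-integrable gradient and vanishes on the window.

Let $\chi(y)$ be smooth, zero near the window, and have zero normal derivative. Its derivative along a flight is continuous at reflections, so $\chi(y')-\chi(y)=\hat e\cdot\nabla\chi/R+O(R^{-2})$ everywhere. The exact balance

$$\int(M_{t+1}-M_t)\chi=\int\big\langle F_t\,[\chi(y')-\chi(y)]\big\rangle$$

then shows that $\int M\chi$ is asymptotically equicontinuous in $\tau$. In the limit it becomes

$$\partial_\tau\int M\chi=\int\Big(\tfrac14M\nabla^2\chi+\langle U\hat e\rangle\cdot\nabla\chi\Big).\tag{29}$$

To obtain strong convergence, subtract Eq. (28) for two directions, square, and average over both. After a smooth interior cutoff, this bounds the integral of $R^2[1-J_0(|k|/R)^2]\,|\tilde M(k,\tau)|^2$. Here $J_0$ is the Bessel function and $\tilde M$ is the spatial Fourier transform. The weight is at least a constant times $\min(|k|^2,R^2)$, so high wavenumbers are uniformly negligible. Together with equicontinuity and $M\le M_0$, this gives strong $L^2$ convergence of $M$.

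Equation (26) now gives $U=\mathcal L_Mu$ in the limit, because its remainder contributes $O(1/R)$ in $L^1$. Combining this with $\hat e\cdot\nabla M=U-u$ yields

$$U=-\frac{\Lambda}{1-\Lambda}\,\hat e\cdot\nabla M.$$

The functions $\chi$ are dense among the $H^1$ functions vanishing on the window, so Eq. (29) is the weak form of Eq. (24). Its solution is unique: testing the difference of two solutions with its inverse Laplacian shows that its $H^{-1}$ norm cannot grow, since $G$ is increasing. The whole sequence therefore converges.

For the last limit, let $\psi$ be the lowest eigenfunction, normalized to mean one. Then

$$\partial_\tau\int M\psi=-\mu\int G(M)\psi.$$

Poincaré's inequality gives $\|\psi-1\|=O(\sqrt\mu)$ and $\|M-\bar M\|\le C\|\nabla M\|$, where $\bar M=M_0S$ is the spatial mean. Equation (27) bounds $\int\|\nabla M\|^2d\tau$ independently of $\varepsilon$. For bounded $\mu\tau$, the Cauchy–Schwarz inequality then gives

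$$\bar M(\tau)=M_0-\mu\int_0^\tau G(\bar M)\,d\tau'+O(\sqrt\mu).$$

Gronwall's lemma completes the proof of Eq. (25).

By Jensen's inequality $W_k$ increases strictly with $k$. Hence $\Lambda$, $D$ and $G(M)/M$ increase with $M$, and the escape rate per particle falls as the disc empties. This is the Allee effect. The local exponent is

$$\zeta(S)=\frac{d\ln\lambda}{d\ln S}=\frac{MD(M)}{G(M)}-1=\Big(\frac4\pi-1\Big)\frac{cM}{1-c^2}+O(M^2),\qquad M=M_0S.\tag{30}$$

With $\lambda_0=\lambda(1)$ and $\zeta=\zeta(1)$, Eq. (1) agrees with Eq. (25) through second order in $t$, so both fitting parameters are determined. At later times $\zeta$ tends to zero, and

$$S(t)\simeq\exp\Big[-\frac{\mu D(0)}{R^2}\,t-\int_0^{M_0}\Big(\frac1M-\frac{D(0)}{G(M)}\Big)dM\Big].\tag{31}$$

Alignment leaves only a reduced amplitude in front of the free exponential.

*Conclusions:* Sub-exponential escape of steering particles from a disc is a transient. No steering rule gives a sub-exponential tail at finite $N$, and the many-particle Vicsek limit at fixed neighbour number decays at exactly the free rate for every noise and density. This is compatible with Eq. (1) as a fit over a limited time. Under the conditions (23), we have also derived the Allee effect and the full survival curve, taking the limits $N\to\infty$, $R\to\infty$ and $\varepsilon\to0$ in that order.

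We expect Eq. (25) to hold wherever the isotropic state is stable, but have proved it only under those conditions. In the flocking regime, Eq. (11) reduces the transient to stationary properties of the closed disc. Evaluating its rates for $n\ge2$, and deciding whether several phases coexist at weak noise, remain open.
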